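\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The left margin of the spectrum of a planar Schr\"odinger operator with a purely imaginary analytic potential and arbitrary critical points}
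\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a real analytic potential with critical points inside a planar domain. These points may be arbitrarily degenerate and may form curves. We prove that $\inf\Re\sigma(-h^2\Delta+iV)$ is exactly of order $h^{2m_*/(m_*+2)}$ as $h\to0$, with an explicit rational number $m_*$. Usually $m_*$ is the largest order of vanishing of $V-V(p)$, as resolvent estimates predict. This prediction fails in exactly one situation: when the leading Taylor term at every point of largest order is $xy^{2j}$, $j\ge1$, in suitable linear coordinates. Then $m_*$ is smaller and is read off a Newton polygon. We also determine which homogeneous polynomials $P$ in the plane give $-\Delta+iP$ an empty spectrum.
\end{abstract}

\section{Introduction}

\subsection{Main assumptions}

The subject of this paper is the operator
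\begin{equation}\label{eq:A}
\A_h=-h^2\Delta+iV
\end{equation}
in $L^2(\Omega)$, where $\Omega$ is a bounded connected Lipschitz domain of $\R^2$ or a flat two-dimensional torus. A Dirichlet condition is imposed on a closed, possibly empty, set $\pa\Omega_D\subset\pa\Omega$, and a Neumann condition on the rest of $\pa\Omega$. Thus the form domain $\HH$ is the closure in $H^1(\Omega)$ of the smooth functions that vanish near $\pa\Omega_D$. On the potential we assume:
\begin{description}
\item[(A1)] $V\in C^\infty(\overline\Omega,\R)$ is analytic in $\Omega$, and $V-V(p)$ vanishes to a finite order $m(p)$ at each $p\in\overline\Omega$.
\end{description}
We write $P_p$ for the homogeneous part of degree $m(p)$ of the Taylor series of $V$ at $p$, and put $M=\max_{\overline\Omega}m$.

The left margin $\inf\Re\sigma(\A_h)$ is the long-time decay rate of $e^{-t\A_h}$. It governs the stability of the normal state of a superconductor carrying a current \cite{Al}, and the decay of a passive scalar in a parallel flow with profile $V$ \cite{CG}. Lower bounds for it follow from resolvent estimates. Upper bounds are harder, because an eigenvalue has to be produced and a quasimode does not produce one.

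For potentials without critical points, a lower bound of order $h^{2/3}$ goes back to Almog \cite{Al}. It was shown to be asymptotically exact, under non-degeneracy conditions at the boundary, in \cite{AHe,AGH}, and for wire-like domains by Almog and Helffer \cite{AH}. Less is known when $V$ has critical points. Henry \cite{He} treated Morse potentials, for which the margin is of order $h$. The most general result we know of is due to Arnaiz, Bony and Michel \cite{ABM}. It holds in every dimension and assumes that the principal part $P_p$ at each critical point has no critical point besides the origin. It describes the low-lying eigenvalues of $\A_h$ through those of $-\Delta+iP_p$. Whether this model has any eigenvalue is left open there, unless $P_p$ has a sign or the problem reduces to one variable. Potentials such as $x^2+y^4$, and curves of critical points, are not covered. These results, like the estimates on enhanced dissipation in \cite{ABN,CG}, suggest that the margin is always of order $h^{2M/(M+2)}$. We shall see that this is false, and we find the correct order.

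Call $p\in\Omega$ a \emph{sliding point} if $m=m(p)\ge3$ is odd and
\[
P_p=\ell_1\ell_2^{\,m-1},\qquad \ell_1,\ell_2\text{ independent real linear forms.}
\]
In that case put $(\iota,k)=(1,m-1)$. If instead $m\ge2$ and $P_p=\pm\ell^m$ for a linear form $\ell$, we say that $P_p$ is a \emph{pure power} and put $(\iota,k)=(0,m)$. In both cases there are analytic coordinates $(x,y)$ centred at $p$ in which
\begin{equation}\label{eq:normal}
V-V(p)=\sum_{j\ge0}v_j(x)y^j,\qquad P_p=\pm x^\iota y^k,\qquad v_{k-1}\equiv0,
\end{equation}
with the sign $+$ if $\iota=1$. Indeed, start from linear coordinates with $P_p=\pm x^\iota y^k$. By the implicit function theorem ($\iota=0$) or the Morse lemma ($\iota=1$), $\pa_y^{k-1}V$ vanishes on an analytic curve $y=y_0(x)=O(x^2)$. It remains to replace $y$ by $y-y_0(x)$. We fix such coordinates, any choice being allowed, and set
\begin{equation}\label{eq:kappa}
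\kappa(p)=\min_{0\le j\le k-2}\frac{\operatorname{ord}_0v_j-\iota}{k-j}\in(1,\infty].
\end{equation}
We then define
\begin{equation}\label{eq:mstar}
m_*(p)=\begin{cases}m(p)-1+1/\kappa(p)&\text{if $p$ is sliding,}\\ m(p)&\text{otherwise,}\end{cases}
\qquad m_*=\sup_{p\in\Omega}m_*(p).
\end{equation}
Our second assumption says that the boundary is less degenerate than the interior:
\begin{description}
\item[(A2)] $m(p)<m_*$ for all $p\in\pa\Omega$.
\end{description}
It is void on the torus. It holds whenever $V$ has a critical point in $\Omega$ and none on $\pa\Omega$, since then $m_*\ge2$.

By (A2), $Z=\{m=M\}$ is a compact subset of $\Omega$. If $P_p$ is not a pure power, its derivatives of order $m(p)-1$ are linear forms with no common zero other than the origin. Hence
\begin{equation}\label{eq:isolated}
\max_{|\alpha|=m(p)-1}|\pa^\alpha V(z)|\ge c|z-p|\qquad\text{near }p .
\end{equation}
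In particular $Z$ is finite if all its points are sliding. There are therefore three types of potentials.
\begin{description}
\item[Type I.] $Z$ contains a point that is not sliding. Then $m_*=M$.
\item[Type II.] All points of $Z$ are sliding and $\kappa:=\min_Z\kappa(p)<\infty$. Then $m_*=M-1+1/\kappa$.
\item[Type III.] All points of $Z$ are sliding and $\kappa=\infty$. Then $m_*=M-1$.
\end{description}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume (A1) and (A2). There exist $C,h_0>0$ such that, for all $h\in(0,h_0]$,
\begin{equation}\label{eq:main}
C^{-1}h^{\frac{2m_*}{m_*+2}}\le\inf\Re\sigma(\A_h)\le C\,h^{\frac{2m_*}{m_*+2}},
\end{equation}
whereas
\begin{equation}\label{eq:pseudo}
C^{-1}h^{\frac{2M}{M+2}}\le\inf_{\nu\in\R}\|(\A_h-i\nu)^{-1}\|^{-1}\le C\,h^{\frac{2M}{M+2}} .
\end{equation}
The spectral and the pseudospectral margins thus have the same order if and only if $V$ is of type I.
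\end{theorem}

Estimate \eqref{eq:pseudo} is of a known kind \cite{ABN,ABM,CG} and is included for comparison. The new statement is \eqref{eq:main}. For $V=xy^2+x^N$ with $N\ge4$, it gives a margin of order $h^{2N/(2N-1)}$, while \eqref{eq:pseudo} gives $h^{6/5}$ for every $N$. The proof also yields the order of the number of eigenvalues that reach the margin near a suitable critical value (Proposition~\ref{prop:upper}).

The exceptional role of sliding points is already visible on the model operators.

\begin{theorem}\label{thm:model}
Let $P$ be a real homogeneous polynomial of degree $M\ge2$ on $\R^n$. Consider the equation $(-\Delta+iP)u=\lambda u$ for $\lambda\in\C$ and $0\ne u\in L^2(\R^n)$.
\begin{enumerate}
\item[(i)] Let $n=2$, and suppose that $P$ is not a pure power. There is no solution if and only if $M$ is odd and $P=\ell_1\ell_2^{M-1}$ with independent linear forms $\ell_1,\ell_2$.
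\item[(ii)] Let $2\le n\le M$, and suppose that $\nabla P\neq0$ outside the origin. Then there is a solution.
\end{enumerate}
\end{theorem}

In both cases the resolvent is compact \cite{AH15}. So the operators $-\Delta+ixy^{2j}$ in $\R^2$ have empty spectrum, like the complex Airy operator, although their potentials have critical points. Since quadratic models are explicit, (ii) shows that the models of \cite{ABM} have non-empty spectrum for every smooth potential in dimension two or three.

\begin{remark}
We do not prove that $h^{-2m_*/(m_*+2)}\inf\Re\sigma(\A_h)$ has a limit. We also leave open the case where (A2) fails, and the analogue of Theorem~\ref{thm:main} in higher dimension.
\end{remark}

The lower bound combines a multiplier estimate, close in spirit to \cite{AH15,CG}, with a complex deformation in the manner of Aguilar and Combes \cite{AC}. For the upper bound we use neither quasimodes nor a parametrix. We show that a localized heat trace is as large as the corresponding trace norm, and apply Lidskii's theorem. The idea of obtaining eigenvalues from a non-vanishing trace is that of \cite{CHL,HRW}. The difficulty here is to exclude cancellations in the trace without computing it. By the Feynman--Kac formula, its limit is the Fourier transform of a positive measure, and we show that this measure is too concentrated to have a polynomial density.

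The paper is organized as follows. Section~\ref{sec:lower} contains the lower bound. Section~\ref{sec:trace} gives a criterion for the existence of eigenvalues, valid in every dimension. Section~\ref{sec:local} verifies its hypotheses near each kind of critical point. Both theorems are completed in Section~\ref{sec:upper}, and examples are given in the appendix. Throughout, $c$ and $C$ are positive constants independent of $h$, and $V$ is extended smoothly beyond $\overline\Omega$.

\section{Lower bound}\label{sec:lower}

\subsection{Main statement}

\begin{proposition}\label{prop:lower}
Under (A1) and (A2), estimate \eqref{eq:pseudo} and the first inequality in \eqref{eq:main} hold.
\end{proposition}

\subsection{Preliminary lemmas}

In this subsection $\Omega$ may have any dimension $n$. Fix an integer $D\ge1$ and a neighbourhood $\Omega'$ of $\overline\Omega$. To $W\in C^{D+1}(\Omega',\C)$ we associate the weight
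\[
w=\max_{|\alpha|\le D}|\pa^\alpha W|^{2/(|\alpha|+2)} .
\]
We assume that, in $\Omega'$,
\begin{equation}\label{eq:W}
w\ge w_0,\qquad |\pa^\alpha W|\le w^{(D+3)/2}\quad\text{for }|\alpha|=D+1 .
\end{equation}
The large constant $w_0$ and the constants in the next two lemmas depend only on $\Omega,\Omega',D$.

\begin{lemma}\label{lem:poincare}
The function $\psi=W/w$ is Lipschitz on $\overline\Omega$, with $|\psi|\le1$ and $|\nabla\psi|\le Cw^{1/2}$. Moreover, for $u\in H^1(\Omega)$,
\begin{equation}\label{eq:poincare}
\int_\Omega w|u|^2\le C\int_\Omega\Big(|\nabla u|^2+\frac{|W|^2}{w}|u|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $|\alpha|\le D$ we have $|\nabla\pa^\alpha W|\le Cw^{(|\alpha|+3)/2}$. At almost every point, $\nabla w$ is the gradient of a term that achieves the maximum. Hence $|\nabla w|\le Cw^{3/2}$, which gives the claims on $\psi$ and shows that $w^{-1/2}$ is Lipschitz.

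Let $z\in\Omega$, $\rho=\theta w(z)^{-1/2}$ with $\theta$ small, and $S=\Omega\cap B(z,\rho)$. Since $\Omega$ is Lipschitz, there is $C_1$ such that $|S|\ge\rho^n/C_1$ and
\[
\int_S|u-u_S|^2\le C_1\rho^2\int_{\Omega\cap B(z,C_1\rho)}|\nabla u|^2,
\]
where $u_S$ is the mean of $u$ on $S$. On $B(z,C_1\rho)$, $w$ is comparable to $w(z)$.

The Taylor polynomial of degree $D$ of $W$ at $z$ has supremum at least $c\theta^Dw(z)$ on $B(z,\rho)$. By the Remez inequality, the same bound holds for its quadratic mean on $S$. The Taylor remainder is at most $C\theta^{D+1}w(z)$. Fixing $\theta$ small, we obtain $\int_S|W|^2\ge c|S|w(z)^2$. Since $|W|\le w$, it follows that
\[
w(z)|S||u_S|^2\le C\int_S\frac{|W|^2}{w}|u_S|^2\le C\int_S\frac{|W|^2}{w}|u|^2+Cw(z)\int_S|u-u_S|^2 .
\]
This proves \eqref{eq:poincare} with $S$ on the left and $\Omega\cap B(z,C_1\rho)$ on the right. As $\rho$ is a slowly varying function of $z$, Vitali's lemma gives a cover of $\Omega$ by balls $B(z,\rho)$ whose enlargements have bounded overlap. We sum over this cover.
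\end{proof}

\begin{lemma}\label{lem:apriori}
Let $\mu\ge0$. Let $G$ be a complex matrix field and $F$ a complex vector field on $\Omega$, and suppose that $|G-I|\le\frac12$, $|F|^2\le\mu$ and $\Re W\ge-\mu$. If $u\in\HH$ and $f\in L^2(\Omega)$ satisfy
\[
\int_\Omega G\nabla u\cdot\nabla\bar v+(F\cdot\nabla u)\bar v+Wu\bar v=\int_\Omega f\bar v\qquad\forall v\in\HH,
\]
then
\[
\|\nabla u\|^2+\|w^{1/2}u\|^2\le C\big(\|f\|\,\|u\|+\mu\|u\|^2\big).
\]
\end{lemma}

\begin{proof}
The real part of the identity with $v=u$ gives the bound on $\|\nabla u\|^2$. The choice $v=\psi u$ gives
\[
\int_\Omega\frac{|W|^2}{w}|u|^2\le\|f\|\,\|u\|+C\|\nabla u\|\big(\|\nabla u\|+\|w^{1/2}u\|+\mu^{1/2}\|u\|\big).
\]
We insert this in \eqref{eq:poincare} and absorb $\|w^{1/2}u\|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

\paragraph{Resolvent estimate and potentials of type I.}
Take $W=ih^{-2}(V-\nu)$ and $D=M$. By (A1), $w\ge ch^{-4/(M+2)}$ near $\overline\Omega$, uniformly in $\nu\in\R$. Hence \eqref{eq:W} holds for small $h$, and Lemma~\ref{lem:apriori} gives
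\[
\|(\A_h-i\nu)u\|\ge ch^{2M/(M+2)}\|u\| .
\]
The reverse inequality holds when $\nu=V(p)$ with $p\in Z$, and $u$ is a fixed bump function scaled to the ball $B(p,h^{2/(M+2)})$. This proves \eqref{eq:pseudo}. Taking for $u$ an eigenfunction with eigenvalue $\lambda$, and $\nu=\Im\lambda$, we obtain the lower bound for type I.

\paragraph{Deformation for types II and III.}
Let $k=M-1$, an even number, and put
\[
r=h^{2/(m_*+2)},\qquad \ve=\eta\,r^{1/\kappa},
\]
where $\eta>0$ is small and $\ve=\eta$ if $\kappa=\infty$. Then $h^{-2}\ve=\eta r^{-k-2}$, and $\ve/r\to\infty$ as $h\to0$. The constants below do not depend on $\eta$, but the upper limit for $h$ does.

Fix $\chi\in C_0^\infty((-2,2),[0,1])$ with $\chi(0)=1$. Near each $p\in Z$ define, in the coordinates \eqref{eq:normal},
\[
\mathcal F_\theta(x,y)=\big(x+\theta\ve\chi(x/\ve)\chi(y/\ve),\,y\big),
\]
and let $\mathcal F_\theta$ be the identity elsewhere. For $|\theta|$ less than a constant $\theta_0$, the map $\mathcal F_\theta$ and the function $V_\theta=V\circ\mathcal F_\theta$ depend holomorphically on $\theta\in\C$. In Euclidean coordinates, $D\mathcal F_\theta=I+O(|\theta|)$ and $D^2\mathcal F_\theta=O(\ve^{-1})$.

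For real $\theta$, the map $u\mapsto u\circ\mathcal F_\theta$ transforms $h^{-2}\A_h$ into
\[
-\nabla\cdot G\nabla+F\cdot\nabla+ih^{-2}V_\theta,\qquad
G=(D\mathcal F_\theta^{\,t}D\mathcal F_\theta)^{-1},\quad
F=-\frac{G\,\nabla\det D\mathcal F_\theta}{\det D\mathcal F_\theta}.
\]
For complex $\theta$ we have $|G-I|\le\frac12$ and $|F|\le C/\ve$, after decreasing $\theta_0$. These operators form a holomorphic family with form domain $\HH$ and compact resolvent. An eigenvalue $h^{-2}\lambda$ of $h^{-2}\A_h$ is an eigenvalue for all real $\theta$. By the analytic Fredholm alternative \cite[Chapter VII]{Ka}, it is an eigenvalue for all $|\theta|<\theta_0$. From now on $\theta=-i\delta$ with $\delta=\theta_0/2$, and
\[
W=ih^{-2}(V_\theta-\Im\lambda),\qquad D=k .
\]

\paragraph{The real part of $W$.}
Let $x$ be complex with $|x|\le3\ve$, and $y$ real with $|y|\le2\ve$. By \eqref{eq:normal} and \eqref{eq:kappa},
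\[
\pa_xV(x,y)=y^k(1+O(\ve))+O\Big(\sum_{j<k}\ve^{\kappa(k-j)}|y|^j\Big),
\]
where $\ve^\kappa$ is read as $0$ if $\kappa=\infty$. Since $k$ is even, Young's inequality gives $\Re\pa_xV\ge-C\ve^{\kappa k}$. For real $x,y$ and $s=\delta\ve\chi(x/\ve)\chi(y/\ve)\ge0$ we have
\[
\Re\big(iV(x-is,y)\big)=\int_0^s\Re\pa_xV(x-it,y)\,dt .
\]
Consequently
\begin{equation}\label{eq:ReW}
\Re W\ge-Ch^{-2}\ve^{1+\kappa k}\ge-C\eta\,r^{-2}.
\end{equation}

\paragraph{The weight.}
For $(X,Y)\in[-2,2]^2$ we have, with all derivatives,
\[
\ve^{-M}\big(V_\theta(\ve X,\ve Y)-V(p)\big)=\big(X-i\delta\chi(X)\chi(Y)\big)Y^k+O(\ve).
\]
The first $X$-derivative of the main term is non-zero when $Y\ne0$. Its $k$-th $Y$-derivative is non-zero when $Y=0$. Outside these squares $V_\theta=V$, and we use \eqref{eq:isolated} near $Z$ and $m\le k$ elsewhere. Altogether, in a neighbourhood of $\overline\Omega$,
\[
\max_{1\le|\alpha|\le k}\ve^{|\alpha|}|\pa^\alpha V_\theta|\ge c\,\ve^M,\qquad \max_{|\alpha|=M}|\pa^\alpha V_\theta|\le C .
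\]
As $h^{-2}\ve^{M+2}=\eta(\ve/r)^{k+2}\ge1$, the first inequality gives
\[
w\ge c\,\ve^{-2}(h^{-2}\ve^{M+2})^{2/(k+2)}=c\,\eta^{2/(k+2)}r^{-2}.
\]
Then $h^2w^{(k+3)/2}\ge c\,\eta^{1/(k+2)}\ve/r\to\infty$, so \eqref{eq:W} holds.

We apply Lemma~\ref{lem:apriori} to an eigenfunction $u$ of the deformed operator, with $f=h^{-2}(\Re\lambda)u$. By \eqref{eq:ReW} we may take $\mu=C(\eta r^{-2}+\ve^{-2})$. Hence
\[
c\,\eta^{2/(k+2)}r^{-2}\le h^{-2}\Re\lambda+C\eta\,r^{-2}+C\ve^{-2}.
\]
Fix $\eta$ small, and then let $h$ be small. We obtain $\Re\lambda\ge ch^2r^{-2}=ch^{2m_*/(m_*+2)}$. \qed

\section{A trace criterion}\label{sec:trace}

\subsection{Main statement}

In this section the dimension $n$ is arbitrary and $V$ need not be analytic. Fix $E\in\R$, $a>0$ and $\beta\in(0,M]$, and suppose that $m(p)<\beta$ on $\pa\Omega$.

Let $\PP$ be the space of real polynomials of degree at most $M$ on $\R^n$. Let $\|Q\|$ be the sum of the absolute values of the coefficients of $Q$, and put $\|Q\|_*=\|Q-Q(0)\|$. For $z\in\Omega$ and small $r>0$, define $J_r(z)\in\PP$ by
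\[
J_r(z)(\zeta)=r^{-\beta}\sum_{|\alpha|\le M}\pa^\alpha(V-E)(z)\frac{(r\zeta)^\alpha}{\alpha!}.
\]
Let $\m_r$ be the image under $J_r$ of the measure $r^{-a}dz$ on $\Omega$. It records how often $V$ looks like a given polynomial at scale $r$.

Let $(b_s)_{0\le s\le1}$ be the Brownian bridge from $0$ to $0$ in $\R^n$ associated with $\Delta$. For $Q\in\PP$ and $\varphi\in C_0^\infty(0,\infty)$ put
\[
\overline Q=\int_0^1Q(b_s)\,ds,\qquad \Phi(Q)=\E\,e^{-i\overline Q},\qquad
\G_\varphi(Q)=\int\varphi(\xi)\Phi(\xi Q)\,d\xi=\E\,\hat\varphi(\overline Q).
\]
For a positive measure $\m$ of polynomial growth on $\PP$, put
\[
\Lambda_\m(\varphi)=\int\G_\varphi(Q)\,d\m(Q).
\]
This integral converges absolutely, by Lemma~\ref{lem:brown} below.

\begin{proposition}\label{prop:trace}
Suppose that
\begin{enumerate}
\item[(H1)] for some $\delta,\gamma,C>0$, $\m_r(\|Q\|\le R)\le CR^\gamma$ whenever $1\le R\le r^{-\delta}$;
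\item[(H2)] $\m_r$ converges vaguely to a measure $\m$ as $r\to0$;
\item[(H3)] $\Lambda_\m$ is not identically zero.
\end{enumerate}
Let $r=h^{2/(\beta+2)}$. There exist $L,C>0$ such that, for small $h$, the number of eigenvalues of $\A_h$ in the disc $|\lambda-iE|\le Lr^\beta$, counted with algebraic multiplicity, lies between $C^{-1}r^{a-n}$ and $Cr^{a-n}$.
\end{proposition}

The total mass of $\m_r$ is $|\Omega|r^{-a}$. After increasing $\gamma$, (H1) therefore holds for all $R\ge1$.

\subsection{Brownian averages of polynomials}

\begin{lemma}\label{lem:brown}
For all $j\in\mathbb N$ and $\gamma'\in(0,1)$ there is $C$ such that, for $Q\in\PP\setminus\{0\}$ and $R>0$,
\begin{align}
|\Phi(Q)|&\le C(1+\|Q\|_*)^{-j},\label{eq:B1}\\
|\G_\varphi(Q)|&\le C(1+\|Q\|)^{-j},\label{eq:B2}\\
\mathbb P(|\overline Q|\le R)&\le C(R/\|Q\|)^{\gamma'}.\label{eq:B3}
\end{align}
The constant in \eqref{eq:B2} is uniform for $\varphi$ in a bounded subset of $C_0^\infty(0,\infty)$.
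\end{lemma}

\begin{proof}
For $q\in\PP$ we have the van der Corput estimate \cite{CCW}
\[
\Big|\int_{[-1,1]^n}e^{-iq}\Big|\le C\|q\|_*^{-1/M}.
\]
A standard Gaussian variable has the law of $tU$, where $U$ is uniform on $[-1,1]$ and $t>0$ is independent of $U$, with density proportional to $t^2e^{-t^2/2}$. Since $\E\,t^{-1}<\infty$, it follows that
\begin{equation}\label{eq:vdc}
|\E\,e^{-iq(X)}|\le C\|q\|_*^{-1/M}
\end{equation}
for a standard Gaussian vector $X$ in $\R^n$.

Divide $[0,1]$ into $N=jM$ intervals $I_l$. Choose smooth functions $g_l\ge0$, supported in $I_l$ and normalized in the Cameron--Martin space. They are orthogonal in that space. Hence $b=b'+\sum_lg_lX_l$, where $b',X_1,\dots,X_N$ are independent and the $X_l$ are standard Gaussian vectors. Then
\[
\overline Q=\sum_lq_l(X_l),\qquad q_l(X)=\int_{I_l}Q\big(b'_s+g_l(s)X\big)\,ds .
\]
The coefficient of $X^\alpha$ in $q_l$ is $\frac1{\alpha!}\int_{I_l}g_l^{|\alpha|}\,\pa^\alpha Q(b'_s)\,ds$. So the non-constant coefficients of $q_l$ are obtained from those of $Q$ by a matrix that is triangular with respect to the degree. Its diagonal entries $\int g_l^{|\alpha|}$ are positive constants, and all its entries are $O((1+\|b'\|_\infty)^M)$. Therefore
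\[
\|Q\|_*\le C(1+\|b'\|_\infty)^{M^2}\|q_l\|_* .
\]
Condition on $b'$, apply \eqref{eq:vdc} to each of the $N$ independent factors, and use the Gaussian tail of $\|b'\|_\infty$. This proves \eqref{eq:B1}.

For the other two estimates we may assume that $R=1$ and that $\|Q\|$ is large. Suppose first that $\|Q\|_*\ge\|Q\|^{\gamma'}$. Then \eqref{eq:B2} follows from \eqref{eq:B1}. So does \eqref{eq:B3}, because the density of $\overline Q$ is at most $\frac1{2\pi}\int|\Phi(\xi Q)|\,d\xi\le C/\|Q\|_*$.

Suppose next that $\|Q\|_*<\|Q\|^{\gamma'}$. Since $|\overline Q-Q(0)|\le\|Q\|_*(1+\|b\|_\infty)^M$, we have $|\overline Q|\ge\|Q\|/2$ outside an event of probability $O(\|Q\|^{-\infty})$. This gives \eqref{eq:B3}, and also \eqref{eq:B2}, as $\hat\varphi$ decreases rapidly.
\end{proof}

Call a positive measure $\m$ \emph{sublinear} if $\m\ne0$ and, for some $\gamma\in(0,1)$,
\[
\m(\|Q\|\le R)\le CR^\gamma\qquad\text{for }R\ge1 .
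\]
A finite sum of sublinear measures is sublinear. Put $\varphi_\ve(\xi)=\ve^{-1}\varphi(\xi/\ve)$, so that $\G_{\varphi_\ve}(Q)=\G_\varphi(\ve Q)$. The next lemma is our main tool for checking (H3).

\begin{lemma}\label{lem:sublinear}
If $\m$ is sublinear, then $\Lambda_\m\not\equiv0$, and $\ve\Lambda_\m(\varphi_\ve)\to0$ as $\ve\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:B2}, $\Lambda_\m(\varphi_\ve)=O(\ve^{-\gamma})$. Let $\varpi$ be the image of $\m\otimes\mathbb P$ under $(Q,b)\mapsto\overline Q$. It is a non-zero positive measure on $\R$. By \eqref{eq:B3} with $\gamma'>\gamma$, we have $\varpi([-R,R])\le CR^\gamma$ for $R\ge1$. By Fubini's theorem, $\Lambda_\m(\varphi)=\int\hat\varphi\,d\varpi$.

If $\Lambda_\m\equiv0$, the Fourier transform of $\varpi$ vanishes on $(0,\infty)$, and by conjugation on $(-\infty,0)$. Then $\varpi$ has a non-zero polynomial density. This is incompatible with $\gamma<1$.
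\end{proof}

\subsection{Proof of Proposition \ref{prop:trace}}

Put $N=r^{a-n}$ and
\[
\B=r^{-\beta}(\A_h-iE)=-r^2\Delta+ir^{-\beta}(V-E),\qquad \RR=(\B+1)^{-1}.
\]
We write $\|\cdot\|_q$ for Schatten norms. The theorems of Lidskii, Weyl and Golden--Thompson used below can be found in \cite{Si}. The heat kernel $p_t$ of the Laplacian with form domain $\HH$ is dominated by the Neumann kernel. Hence \cite[Chapter 3]{Da}
\begin{equation}\label{eq:gauss}
0\le p_t(z,z')\le C(1+t^{-n/2})e^{-c|z-z'|^2/t}.
\end{equation}

\paragraph{Step 1: Schatten bounds.}
Take $D=M$ and $W=r^{-2}(1+ir^{-\beta}(V-E))$. Then $w\ge r^{-2}$, and \eqref{eq:W} holds since $\beta\le M$. The function $\omega=r^2w$ satisfies
\[
\omega\ge c(1+\|J_r\|)^{2/(M+2)} .
\]
As $\|\RR\|\le1$, Lemma~\ref{lem:apriori} gives
\begin{equation}\label{eq:coerc}
r^2\|\nabla u\|^2+\|\omega^{1/2}u\|^2\le C\|(\B+1)u\|^2 .
\end{equation}
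In other words, $\|H^{1/2}\RR\|\le C$ for the self-adjoint operator $H=-r^2\Delta+\omega$. The Golden--Thompson inequality gives
\[
\Tr e^{-tH}\le\int_\Omega p_{tr^2}(z,z)e^{-t\omega(z)}\,dz .
\]
Multiply by $t^{q/2-1}$ and integrate in $t$. For a large integer $q$, \eqref{eq:gauss} and (H1) yield
\begin{equation}\label{eq:schatten}
\|\RR\|_q^q\le C\Tr H^{-q/2}\le Cr^{-n}\int_\Omega\omega^{(n-q)/2}\,dz\le CN .
\end{equation}

Choose $\varphi$ with $\Lambda_\m(\varphi)\ne0$. Define $\phi\in C_0^\infty(0,\infty)$ by
\[
\phi(\tau)(4\pi\tau)^{-n/2}\tau^{a/2}\,d\tau=\varphi(\xi)\,d\xi,\qquad\xi=\tau^{1+\beta/2},
\]
and put $\T=\int\phi(\tau)e^{-\tau\B}\,d\tau$. Integration by parts in $\tau$ shows that $\|(\B+1)^{q+1}\T\|\le C$. By \eqref{eq:coerc} and \eqref{eq:schatten}, for $K\ge1$,
\begin{equation}\label{eq:tight}
\|\mathbf 1_{\{\|J_r\|\ge K\}}\T\|_1\le C\|\mathbf 1_{\{\|J_r\|\ge K\}}\RR\|\,\|\RR\|_q^q\le CK^{-1/(M+2)}N .
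\end{equation}

\paragraph{Step 2: the limit of the trace.}
We claim that
\begin{equation}\label{eq:limit}
\lim_{h\to0}N^{-1}\Tr\T=\Lambda_\m(\varphi).
\end{equation}
Let $f\in C_0^\infty(\PP,[0,1])$ equal $1$ on the unit ball. Since $m<\beta$ on $\pa\Omega$, the function $f(J_r/K)$ is supported in a fixed compact subset of $\Omega$, for fixed $K$ and small $r$. Let $z$ belong to this set, and let $U\Subset\Omega$ be a ball of fixed radius centred at $z$.

Let $k_t$ be the kernel of $e^{-tr^{-2}\B}$. Let $k_t^U$ and $p_t^U$ be the analogues of $k_t$ and $p_t$ with a Dirichlet condition on $\pa U$. Trotter's formula and $0\le p_t^U\le p_t$ give
\[
|k_t-k_t^U|\le p_t-p_t^U .
\]
At $(z,z)$ the right-hand side is $O(e^{-c/t})$, by the maximum principle and \eqref{eq:gauss}. We apply the Feynman--Kac formula to $k^U_t$, and note that
\[
r^{-\beta}(V-E)(z+r\zeta)=J_r(z)(\zeta)+O(r^{M+1-\beta}|\zeta|^{M+1}).
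\]
This gives, uniformly in $z$ and in $\tau\in\operatorname{supp}\phi$,
\[
k_{\tau r^2}(z,z)=(4\pi\tau r^2)^{-n/2}\Big[\Phi\big(\tau J_r(z)(\sqrt\tau\,\cdot)\big)+o(1)\Big].
\]
By (H1) and (H2), $N^{-1}\Tr\big(f(J_r/K)\T\big)$ therefore converges to
\[
I_K=\iint f(Q/K)\,\phi(\tau)(4\pi\tau)^{-n/2}\,\Phi\big(\tau Q(\sqrt\tau\,\cdot)\big)\,d\m(Q)\,d\tau .
\]

Put $D_tQ=t^{-\beta}Q(t\,\cdot)$. Since $J_{tr}=D_tJ_r$, (H2) implies that the image of $\m$ under $D_t$ is $t^a\m$. We change $Q$ into $D_{1/\sqrt\tau}Q$ for each $\tau$, and find
\[
I_K=\int\G_{\varphi_{K,Q}}(Q)\,d\m(Q),\qquad\varphi_{K,Q}(\xi)=\varphi(\xi)f\big(K^{-1}D_{1/\sqrt\tau}Q\big).
\]
The functions $\varphi_{K,Q}$ form a bounded subset of $C_0^\infty(0,\infty)$. For fixed $Q$ they equal $\varphi$ when $K$ is large. By \eqref{eq:B2} and dominated convergence, $I_K\to\Lambda_\m(\varphi)$ as $K\to\infty$. Together with \eqref{eq:tight}, this proves \eqref{eq:limit}.

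\paragraph{Step 3: eigenvalues.}
Let $\lambda_j$ be the eigenvalues of $\B$, repeated according to algebraic multiplicity. They satisfy $\Re\lambda_j\ge0$. Lidskii's theorem, applied to the trace class operators $e^{-\tau\B}$, gives
\[
\Tr\T=\sum_j\int\phi(\tau)e^{-\tau\lambda_j}\,d\tau .
\]
The $j$-th term is at most $C|1+\lambda_j|^{-q-1}$ in modulus. By Weyl's inequality and \eqref{eq:schatten},
\[
\sum_j|1+\lambda_j|^{-q}\le CN .
\]
This yields the upper bound on the number of eigenvalues. It also yields
\[
|\Tr\T|\le C\,\#\{j:|\lambda_j|\le L\}+CN/L,
\]
with $C$ independent of $L$. For large $L$, the lower bound follows from \eqref{eq:limit}. \qed

\section{Local models}\label{sec:local}

\subsection{Main statement}

We return to $n=2$ and to analytic potentials. Let $p\in\Omega$ with $V(p)=E$, and let $U$ be a small neighbourhood of $p$. Let $\chi\in C_0^\infty(U,[0,1])$ with $\chi(p)=1$. Given $a_p>0$, let $\m_r^p$ be the image of $r^{-a_p}\chi\,dz$ under $J_r$. We say that $p$ has \emph{exponent} $a_p$ if, for $U$ small enough and every such $\chi$, there are $C,\gamma$ such that
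\[
\m_r^p(\|Q\|\le R)\le CR^\gamma\qquad\text{for all }R\ge1\text{ and small }r,
\]
and $\m_r^p$ converges vaguely to a measure $\m^p\ne0$. The limit then obeys the same bound.

\begin{proposition}\label{prop:local}
Let $m=m(p)\ge2$.
\begin{enumerate}
\item[(i)] Suppose that $P_p$ is a pure power or that $p$ is sliding, and let $\beta=m_*(p)$. Then $p$ has exponent $1+1/\kappa(p)$, and $\m^p$ is sublinear.
\item[(ii)] Suppose that $p$ is sliding, and let $\beta=m-1+1/\kappa$ with $1<\kappa<\kappa(p)$. Then $p$ has exponent $1+1/\kappa$, and $\Lambda_{\m^p}\equiv0$.
\item[(iii)] Suppose that $P_p$ is not a pure power, and let $\beta=m$. Then $p$ has exponent $2$, and $\m^p$ is the image of $dz$ under $z\mapsto P_p(z+\cdot)$. If $m\ge3$, then moreover:
\begin{enumerate}
\item[(a)] if $P_p$ is not of the form $\ell_1\ell_2^{m-1}$, then $\m^p$ is sublinear;
\item[(b)] if $P_p=\ell_1\ell_2^{m-1}$ and $m$ is odd, then $\Lambda_{\m^p}\equiv0$;
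\item[(c)] if $P_p=\ell_1\ell_2^{m-1}$ and $m$ is even, then $\ve\Lambda_{\m^p}(\varphi_\ve)$ has a positive limit as $\ve\to0$, for every non-zero $\varphi\ge0$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:dyadic}
Let $(x,y)$ be analytic coordinates centred at $p$. Give $x$ and $y$ the weights $1/\kappa$ and $1$, where $1\le\kappa<\infty$. Suppose that $V-E$ is the sum of a polynomial $Q_0$, quasi-homogeneous of weight $\beta$, and of terms of larger weight. Let $1\le k'<\beta$ be an integer, and suppose that at each point of $\R^2\setminus\{0\}$ one of the following holds:
\begin{enumerate}
\item[(A)] $\pa_y^jQ_0\ne0$ for some $0\le j\le k'$;
\item[(B)] $\pa_xQ_0\ne0$, and $\beta>1+1/\kappa$.
\end{enumerate}
Then $p$ has exponent $1+1/\kappa$, and one may take any
\begin{equation}\label{eq:gamma}
\gamma>\max\Big(\frac{1+1/\kappa}{\beta},\ \frac1{\kappa(\beta-k')}\Big).
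\end{equation}
The measure $\m^p$ is the image of $\mathfrak j\,dx\,dy$, where $\mathfrak j$ is the Jacobian of the coordinates at $p$, under the map sending $(x,y)$ to the polynomial
\begin{equation}\label{eq:jet}
\zeta\mapsto\begin{cases}Q_0\big(x+\nabla x(p)\cdot\zeta,\ y+\nabla y(p)\cdot\zeta\big)&\text{if }\kappa=1,\\ Q_0\big(x,\ y+\nabla y(p)\cdot\zeta\big)&\text{if }\kappa>1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=|x|^\kappa+|y|$. The region $\rho\le r$ has area $O(r^{1+1/\kappa})$. Cover the rest of $U$ by the shells $tr\le\rho\le2tr$, where $t=1,2,4,\dots$ and $tr$ is small. On such a shell set
\[
\widetilde V(X,Y)=(tr)^{-\beta}(V-E)\big((tr)^{1/\kappa}X,\,trY\big).
\]
If $U$ is small, $\widetilde V$ is as close as we wish to $Q_0$ in $C^{M}$, near the compact set $1\le|X|^\kappa+|Y|\le2$. We cover this set by finitely many rectangles, independent of $t$ and $r$. On each of them, either $|\pa_Y^j\widetilde V|\ge c$ for some $j\le k'$ (kind A), or $|\pa_X\widetilde V|\ge c$ and $\beta>1+1/\kappa$ (kind B).

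By the chain rule, $\|J_r(z)\|\le R$ implies
\begin{equation}\label{eq:shell}
|\pa_Y^j\widetilde V|\le CR\,t^{j-\beta},\qquad0\le j\le k' .
\end{equation}
Recall that if $|f^{(j)}|\ge c$ on an interval and $j\ge1$, then $|\{|f|\le s\}|\le Cs^{1/j}$ \cite{CCW}.

By \eqref{eq:shell}, a rectangle of kind A meets $\{\|J_r\|\le R\}$ only if $t^{\beta-k'}\le CR$. It then contributes an area at most
\[
C(tr)^{1+1/\kappa}\min(1,Rt^{-\beta})^{1/k'} .
\]
There are $O(\log2R)$ such values of $t$. Up to a constant, the largest term occurs at $t=R^{1/\beta}$ or at $t=R^{1/(\beta-k')}$. At these values it equals $Cr^{1+1/\kappa}$ times $R^{(1+1/\kappa)/\beta}$ and $R^{1/(\kappa(\beta-k'))}$ respectively.

A rectangle of kind B contributes at most $C(tr)^{1+1/\kappa}\min(1,Rt^{-\beta})$. Since $\beta>1+1/\kappa$, the sum over $t$ is $O(r^{1+1/\kappa}R^{(1+1/\kappa)/\beta})$. This proves the bound on $\m^p_r$.

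The same estimates show that, for fixed $R$, the contribution of the shells with $t\ge t_0$ to $\m_r^p(\|Q\|\le R)$ tends to $0$ as $t_0\to\infty$, uniformly in $r$. Finally, let $z$ have coordinates $(r^{1/\kappa}x,ry)$. Then $J_r(z)$ converges to \eqref{eq:jet}, uniformly for $(x,y)$ in compact sets. The vague convergence follows.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $Y$ be a non-constant affine function on $\R^2$, let $1\le k\le M$, and let $Q_1\in\PP$. The variable $\overline{Y^k}$ has a continuous density $\mathfrak p_Y$, and
\[
\int_\R\G_\varphi(xY^k)\,dx=2\pi\,\mathfrak p_Y(0)\int\varphi(\xi)\frac{d\xi}\xi .
\]
If $k$ is even, then $\int_\R\G_\varphi(xY^k+Q_1)\,dx=0$.
\end{lemma}

\begin{proof}
Put $S=\overline{Y^k}$. By \eqref{eq:B1}, $S$ has a bounded continuous density, and the integrals over $(x,\xi)$ converge absolutely. For $\xi>0$,
\[
\int_\R\Phi\big(\xi(xY^k+Q_1)\big)\,dx=\lim_{s\to0^+}\E\Big[\sqrt{\pi/s}\;e^{-\xi^2S^2/4s}\,e^{-i\xi\overline{Q_1}}\Big],
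\]
as one sees by inserting the factor $e^{-sx^2}$. The limit equals $2\pi\mathfrak p_Y(0)/\xi$ when $Q_1=0$, and is at most this number in modulus in general. If $k$ is even, then $S\ge0$. So $\mathfrak p_Y$ vanishes on $(-\infty,0)$, and by continuity at $0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

\paragraph{Part (i) with $\kappa(p)<\infty$.}
Use the coordinates \eqref{eq:normal} and $\kappa=\kappa(p)$, so that $\beta=k+\iota/\kappa$. The hypothesis of Lemma~\ref{lem:dyadic} on $V-E$ holds with
\[
Q_0=\pm x^\iota y^k+\sum_{j\le k-2}c_j\,x^{\iota+\kappa(k-j)}y^j .
\]
Here only integer powers occur, and the $c_j$ are not all zero. Note that $\pa_y^{k-1}Q_0=\pm k!\,x^\iota y$. So (A) holds with $k'=k-1$ wherever $x^\iota y\ne0$. On $\{y=0,\ x\ne0\}$ it holds because some $c_j\ne0$. There remains the set $\{x=0,\ y\ne0\}$ when $\iota=1$. There $\pa_xQ_0=y^k$, and (B) holds because $k\ge2$. Since $\beta\ge2$, $\beta-k'\ge1$ and $\kappa>1$, the right-hand side of \eqref{eq:gamma} is less than $1$.

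\paragraph{Part (i) with $\kappa(p)=\infty$.}
Now $\beta=k\ge2$, and $y^k$ divides $V-E$. After a further analytic change of coordinates, $V-E=\pm x^\iota y^k$ exactly. Let $z$ have coordinates $(x,ry)$. Then $\|J_r(z)\|\le R$ implies $|x^\iota y^k|\le R$. As $x$ stays bounded, this set of $(x,y)$ has area $O(R^{1/k})$. Moreover, $J_r(z)$ converges to
\[
\zeta\mapsto\pm x^\iota\big(y+\nabla y(x,0)\cdot\zeta\big)^k .
\]
By dominated convergence, $p$ has exponent $1$, and $\gamma=1/k$.

\paragraph{Part (ii).}
Lemma~\ref{lem:dyadic} applies with $Q_0=xy^k$ and $k'=k=m-1$. Condition (A) holds where $x\ne0$, and (B) holds elsewhere. In \eqref{eq:jet} we integrate first in $x$ and use Lemma~\ref{lem:affine}. This gives $\Lambda_{\m^p}\equiv0$.

\paragraph{Part (iii).}
Take orthonormal coordinates with $P_p(0,1)\ne0$. Let $k'$ be the largest multiplicity of a real linear factor of $P_p$, or $k'=1$ if there is none. Then $k'\le m-1$, and Lemma~\ref{lem:dyadic} applies with $\kappa=1$ and $Q_0=P_p$, condition (A) holding everywhere. In case (a) we have $m\ge3$ and $k'\le m-2$, so the right-hand side of \eqref{eq:gamma} is less than $1$.

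In cases (b) and (c) put $k=m-1$, and use the coordinates $x=\ell_1(z)$, $y=\ell_2(z)$. Then
\[
P_p(z+\zeta)=(x+\ell_1(\zeta))\,Y^k,\qquad Y=y+\ell_2(\zeta).
\]
So (b) follows from Lemma~\ref{lem:affine}.

In case (c), $k\ge3$ is odd. Replacing $x$ by $x/\ve$ gives
\[
\ve\Lambda_{\m^p}(\varphi_\ve)=c\iint\G_\varphi\big((x+\ve\ell_1(\zeta))Y^k\big)\,dx\,dy .
\]
Restricting the polynomial to the line $\ell_1(\zeta)=0$ shows that its norm is at least $c|x|(1+|y|)^k$. By \eqref{eq:B2}, dominated convergence applies. By Lemma~\ref{lem:affine}, the limit is a positive multiple of $\int\mathfrak p_Y(0)\,dy$.

It remains to see that this integral is positive. Consider the event $\|\ell_2(b)\|_\infty\le1$, which has positive probability. On it, the function $y\mapsto\overline{Y^k}$ has a zero in $[-1,1]$, because $k$ is odd. It also has a bounded derivative on $[-2,2]$. Hence, for small $s>0$,
\[
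\int_{-2}^2\mathbb P\big(|\overline{Y^k}|\le s\big)\,dy\ge cs .
\]
By \eqref{eq:B1}, the densities $\mathfrak p_Y$ are uniformly bounded. Dividing by $2s$ and letting $s\to0$ gives $\int_{-2}^2\mathfrak p_Y(0)\,dy>0$. \qed

\section{Upper bound}\label{sec:upper}

\subsection{Eigenvalue existence}

\begin{proposition}\label{prop:upper}
Assume (A1) and (A2), and let $r=h^{2/(m_*+2)}$. There exist a critical value $E$ of $V$, a number $a\in[1,2]$, and $L,C>0$ with the following property. For small $h$, the disc $|\lambda-iE|\le Lh^{2m_*/(m_*+2)}$ contains between $C^{-1}r^{a-2}$ and $Cr^{a-2}$ eigenvalues of $\A_h$.
\end{proposition}

Together with Proposition~\ref{prop:lower}, this completes the proof of Theorem~\ref{thm:main}.

\begin{proof}
We apply Proposition~\ref{prop:trace} with $\beta=m_*$ and $E=V(p_0)$, where $p_0\in Z$ will be chosen below. By (A2), the set
\[
Z_E=\{p\in\overline\Omega:\ V(p)=E,\ m(p)\ge\beta\}
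\]
is a compact subset of $\Omega$. Each $p\in Z_E$ satisfies $m_*(p)\le\beta\le m(p)$. It therefore falls under one of the parts of Proposition~\ref{prop:local}, and has an exponent $a_p\in[1,2]$.

Cover $Z_E$ by finitely many of the corresponding neighbourhoods, including that of $p_0$. Delete from each neighbourhood the centres of the others. Choose subordinate cutoff functions $\chi_p\ge0$ whose sum is at most $1$ and equals $1$ near $Z_E$. Then $\chi_p(p)=1$ at each centre. On the support of $1-\sum\chi_p$ in $\overline\Omega$ we have $V\ne E$ or $m<\beta$ at every point. Hence $\|J_r\|\ge cr^{-2\delta}$ there, for some $\delta>0$.

Let $a$ be the least of the exponents $a_p$ of the centres. Then (H1) and (H2) hold, with
\[
\m=\sum_{p:\ a_p=a}\m^p .
\]
It remains to choose $p_0$ and to check (H3).

\paragraph{Type III.}
Let $p_0$ be any point of $Z$. Then $a=1$, and all points with $a_p=1$ come from part (i) of Proposition~\ref{prop:local}. So $\m$ is sublinear, and Lemma~\ref{lem:sublinear} gives (H3).

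\paragraph{Type II.}
Choose $p_0$ with $\kappa(p_0)=\kappa$. All points of $Z_E$ are sliding and have exponent $1+1/\kappa$. Those with $\kappa(p)>\kappa$ do not contribute to $\Lambda_\m$, by part (ii). The others, which include $p_0$, give a sublinear measure. So (H3) holds.

\paragraph{Type I, when some $P_p$ with $p\in Z$ is a pure power.}
Let $p_0$ be such a point. Then $a<2$, so all points with $a_p=a$ come from part (i). Again $\m$ is sublinear.

\paragraph{Type I, when no $P_p$ with $p\in Z$ is a pure power.}
Let $p_0\in Z$ be a point that is not sliding. Then $a=2$, and part (iii) applies at each point of $Z_E$.

Suppose that $M\ge3$ and that no point of $Z_E$ is in case (c). The points in case (b) do not contribute to $\Lambda_\m$. Those in case (a), which include $p_0$, give a sublinear measure. So (H3) holds.

Suppose that $M\ge3$ and that some point of $Z_E$ is in case (c). By Lemma~\ref{lem:sublinear} and parts (a)--(c), $\ve\Lambda_\m(\varphi_\ve)$ has a positive limit for non-zero $\varphi\ge0$. So (H3) holds.

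Suppose finally that $M=2$. In orthonormal coordinates $P_p=\mu_1z_1^2+\mu_2z_2^2$, with $\mu_1\mu_2\ne0$. By Mehler's formula, as $\xi\to\infty$,
\[
\int\Phi\big(\xi P_p(z+\cdot)\big)\,dz=\frac{\pi}{\sinh\sqrt{i\xi\mu_1}\,\sinh\sqrt{i\xi\mu_2}}=4\pi e^{-\lambda_p\sqrt\xi}(1+o(1)),
\]
where $\lambda_p=\sqrt{i\mu_1}+\sqrt{i\mu_2}$. Sum over $p\in Z_E$ and multiply by $\exp(\sqrt\xi\,\min_p\Re\lambda_p)$. Up to $o(1)$, the result is a non-empty sum of terms $4\pi e^{-i\sqrt\xi\,\Im\lambda_p}$. Such a sum does not tend to $0$, and (H3) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}

\paragraph{Existence.}
Take $V=P$ on the unit ball, with the Dirichlet condition, and let $E=0$, $\beta=M$, $a=n$. We have $J_r(r\zeta)=P(\zeta+\cdot)$. In both parts of the theorem $P$ is invariant under no translation, so that $\|P(\zeta+\cdot)\|\ge c|\zeta|$ and $m<M$ outside the origin. Thus (H1) and (H2) hold, and $\m$ is the image of $dz$ under $z\mapsto P(z+\cdot)$.

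Assume (H3) for the moment. Proposition~\ref{prop:trace} provides eigenfunctions $u_h$ of $\B$ with bounded eigenvalues. Normalize them in $L^2$, and extend $r^{n/2}u_h(r\zeta)$ by zero to $\R^n$. By \eqref{eq:coerc}, these functions are bounded in $H^1(\R^n)$ and in $L^2(|\zeta|^{2/(M+2)}d\zeta)$. A subsequence converges in $L^2(\R^n)$, and its limit is an eigenfunction of $-\Delta+iP$.

In part (i), when $P$ is not of the exceptional form, (H3) was checked in the last case of the preceding proof.

In part (ii), put $\Psi(z)=\int_0^1P(z+\ve b_s)\,ds$. By homogeneity,
\[
\ve^n\Lambda_\m(\varphi_{\ve^M})=\int\E\,\hat\varphi(\Psi(z))\,dz .
\]
For $\ve\le1$ and $|z|\ge C(1+\|b\|_\infty)$ we have $|\nabla\Psi|\ge c|z|^{M-1}$ and $|\pa^\alpha\Psi|\le C|z|^{M-|\alpha|}$. We integrate by parts in $z$ in this region. This shows that the oscillatory integral $\int e^{-i\xi\Psi}dz$, and its smooth truncations to large balls, are $O((1+\|b\|_\infty)^n)$, uniformly in $\ve\le1$ and $\xi\in\operatorname{supp}\varphi$. It also shows that this integral converges as $\ve\to0$. By dominated convergence,
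\[
\lim_{\ve\to0}\ve^n\Lambda_\m(\varphi_{\ve^M})=I\int\varphi(\xi)\xi^{-n/M}d\xi,
\]
where
\[
I=\int_{\R^n}e^{-iP}dz=\frac{\Gamma(n/M)}M\lim_{s\to0^+}\int_{S^{n-1}}(s+iP)^{-n/M}.
\]
If $P$ has no zero on the sphere, it has a sign, and $I\ne0$. Otherwise $0$ is a regular value of $P|_{S^{n-1}}$, by Euler's identity. The real part of the last limit is then $\cos(\pi n/2M)\int|P|^{-n/M}$ if $n<M$, and $\pi\int\delta(P)$ if $n=M$. Both are positive. So $I\neq0$, and (H3) holds.

\paragraph{Non-existence.}
In suitable orthonormal coordinates $P=(c_1x+c_2y)y^k$, with $c_1>0$ and $k\ge2$ even. Let $u\in L^2$ be a solution. Its partial Fourier transform $v(\xi,y)$ in $x$ satisfies
\[
\big(-\pa_y^2-c_1y^k\pa_\xi+\xi^2+ic_2y^{k+1}-\lambda\big)v=0 .
\]
By H\"ormander's theorem \cite{Ho}, $v$ is smooth. For real $\chi\in C_0^\infty(\R_y)$ and a compactly supported Lipschitz function $g(\xi)\ge0$, integration by parts gives
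\[
\int g\big(|\pa_y(\chi v)|^2+\xi^2|\chi v|^2\big)+\frac{c_1}2\int g'y^k|\chi v|^2=\int g\big(\Re\lambda\,\chi^2+\chi'^2\big)|v|^2 .
\]
As $y$ is bounded on the support of $\chi$, a truncation in $\xi$ extends this identity to the function $g$ that equals $e^{t\xi}$ for $|\xi|\le t$ and is constant on each side of this interval. Here $t>0$ is arbitrary.

For $|\xi|\le t$ we use the bound $-\pa_y^2+\frac12c_1ty^k\ge ct^{2/(k+2)}$, and for $|\xi|>t$ the term $\xi^2$. The left-hand side is then at least
\[
\min\big(t^2,ct^{2/(k+2)}\big)\int g|\chi v|^2 .
\]
Let $\chi\to1$ with $\chi'\to0$ uniformly. If $v\neq0$, we obtain $\Re\lambda\ge\min(t^2,ct^{2/(k+2)})$ for every $t>0$, which is impossible. \qed

\appendix
\section{Examples of potentials of each type}

\paragraph{Type I.}
Every $V$ with even $M$ is of type I. So is every harmonic potential satisfying (A1) and (A2), such as the electric potential in a sample with several leads and an interior stagnation point of the current. Indeed, a harmonic homogeneous polynomial in the plane has only simple linear factors. The potential $xy^3$ is of type I, with a margin of order $h^{4/3}$.

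\paragraph{Type II.}
Let $V=xy^2+x^N$ with $N\ge4$, in a domain containing the origin. The origin is the only critical point. It is sliding, with $\kappa=(N-1)/2$, so $m_*=2N/(N-1)$. The margin is of order $h^{2N/(2N-1)}$. Its exponent is thus determined by a Taylor coefficient of arbitrarily high order, although $M=3$ for all $N$.

\paragraph{Type III.}
On the torus $(\R/2\pi\mathbb Z)^2$, let $V=\sin x\,(1-\cos y)$. Then $M=3$ and $Z=\{(0,0),(\pi,0)\}$. Both points are sliding with $\kappa=\infty$, so $m_*=2$.

Consider a passive scalar with diffusivity $\nu=h^2$, carried by the flow $(0,0,V(x,y))$. Up to the factor $e^{-\nu t}$, its first Fourier mode along the flow evolves by $e^{-t\A_h}$. By \eqref{eq:pseudo} and Wei's semigroup estimate (see \cite[Proposition 2.1]{CG}), the time needed to halve the norm of every initial datum is at most $C\nu^{-3/5}$. The bump function used for \eqref{eq:pseudo} shows that it is at least $c\nu^{-3/5}$. By \eqref{eq:main}, however, every solution eventually decays at a rate at least $c\nu^{1/2}$, which is much larger than $\nu^{3/5}$. So the sharp enhanced dissipation rate of an analytic shear flow need not be its spectral gap.

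\end{document}
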